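\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\begin{document}
\title{\Large\textbf{Updating Ambiguous Information without Max-Min Preferences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang (2020) characterizes the conditional maximum likelihood rule (CML) by three axioms. He assumes max-min preferences before and after the signal, and a single prior over states. We remove both assumptions. Stated in terms of prices and unambiguous improvements, the axioms characterize CML among all monotone and continuous preferences, and also within the dual-self, variational and uncertainty averse models. This answers Tang's question about dual-self preferences. One further qualitative axiom extends the characterization to ambiguous priors over states, except in boundary cases that we identify exactly. We also determine when the key axiom, increased sensitivity after updating, is compatible with independence of irrelevant signals. For signals that no prior deems sure, CML uniquely maximizes the guaranteed ratio of ex-post to ex-ante sensitivity.

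\medskip
\textit{Keywords}: ambiguous information; conditional maximum likelihood; dual-self expected utility; relevant priors

\textit{JEL Codes}: D01, D81, D83
\end{abstract}

\section{Introduction}
A signal is ambiguous if the decision maker (henceforth DM) entertains several accounts of how it was generated. Tang (2020) proposes that the DM handles such a signal state by state. Under his conditional maximum likelihood rule (henceforth CML), a DM with prior set $\cP$ over states and signals responds to signal $\theta$ with the single posterior
\[
\mu_\theta=\frac{m}{M},\qquad\text{where } m(s)=\max_{p\in\cP}p(s,\theta)\text{ and } M=\sum_{s}m(s).
\]
His main theorem characterizes CML by independence of irrelevant signals (IIS), ratio consistency (RC) and increased sensitivity after updating (ISU).

That theorem has two standing hypotheses. First, the DM is a max-min expected utility maximizer both before and after the signal. Tang asks whether ISU is compatible with other models of ambiguity, and names the dual-self model. Second, all priors have the same marginal over states. He shows by example that ISU may be unsatisfiable otherwise. In this paper we characterize CML without either hypothesis.

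To see how ISU can be read for general preferences, consider a ticket that pays if the state is $s$ and the signal is $\theta$. Seeing $\theta$ removes one way for the ticket to lose. At a given utility level, the DM should therefore pay more to buy the ticket, and demand more to sell it, than before. This statement involves no functional form. The other two axioms, and CML itself, can likewise be expressed through the payoff changes that the DM welcomes whatever act he holds.

Theorem \ref{thm_main} is our main result. It holds in each of six models, from max-min up to the class of all monotone and continuous preferences. When states are unambiguous, IIS, RC and ISU characterize CML. In particular, they force the ex-post preference to be expected utility, although in five of the six models we assume only that it is monotone and continuous. When states may be ambiguous, we keep ISU only where Tang imposes it, and add the requirement that a state compatible with the signal still matters ex post. The axioms again characterize CML, even if $M>1$. The only exceptions are boundary cases, and in each of them the axioms fail to determine the update (Proposition \ref{prop_extreme}).

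Theorem \ref{thm_isu} gives the exact joint content of IIS and ISU. Unless the signal is certain, they say that every relevant posterior dominates $m$, which is possible if and only if $M\le1$. For a signal that no prior deems sure, the best ratio of ex-post to ex-ante sensitivity that can be guaranteed under IIS is $1/M$, and only CML attains it.

For variational preferences, Tang's axioms characterize CML in their original wording (Theorem \ref{thm_original}), so his theorem is a special case of ours. Beyond that class the wording has to change. We make four changes and show by example that each is needed. Finally, replacing RC by homogeneity gives a characterization with no exceptional cases, valid also for two states (Theorem \ref{thm_two}).

\medskip
\textbf{Related Literature.} The closest work is Tang (2020). The rule and the three axioms are his, as is the idea of moving spare probability to a third state, which we use in Step 2 of the proof of Theorem \ref{thm_main}. His later work on contraction updating (Tang, n.d.) extends CML to general prior sets within the max-min model. The contraction rule agrees with CML when $M\le1$ and retains ambiguity otherwise, so the threshold $M=1$ already appears there. We leave the max-min model, and we identify the extension beyond the threshold that IIS and RC select.

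Unambiguous preferences and relevant priors are due to Ghirardato, Maccheroni and Marinacci (2004) and, at our level of generality, Cerreia-Vioglio et al.\ (2011a). Ghirardato, Maccheroni and Marinacci (2008), Chandrasekher et al.\ (2022) and Li (2022) study updating outside the max-min model. They generalize the prior-by-prior rule axiomatized by Pires (2002), whereas our axioms select a single posterior. For belief functions, normalizing the upper probabilities of singletons goes back to Voorbraak (1989). Noor and Yang (2026) use relatives of IIS and RC, together with homogeneity, in characterizing Bayes' rule under expected utility.

Sections \ref{sec_frame} and \ref{sec_model} set up the framework and the rule. Section \ref{sec_char} states the characterization. Section \ref{sec_app} gives an application, Section \ref{sec_disc} examines variants of the axioms, and Section \ref{sec_con} concludes. The longer proofs are in the Appendix.

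\section{Framework}\label{sec_frame}
\subsection{Preliminary}
The state space $S$ is finite and, except in Section \ref{subsec_two}, has at least three elements. The signal space $\Theta$ is countably infinite. Payoffs are measured in utility and range over $\R$. Acts are elements $f\in\R^S$, and extended acts are elements $f^*\in\R^{S\times\Theta}$. We write $f^*|\theta$ for the act $f^*(\cdot,\theta)$, and $f[\theta]c$ for the extended act that equals $f$ on $S\times\theta$ and the number $c$ elsewhere. Numbers are identified with constant functions, and $\one_A$ is the indicator of $A$. The set of finitely supported distributions on $H$ is $\Delta(H)$, and $p\cdot f$ denotes expectation.

\subsection{Evaluation Functions and Extended Evaluation Functions}
Consider a map $I:\R^H\to\R$ such that
\begin{enumerate}
\item[(i)] $I$ depends on finitely many coordinates and is continuous in them;
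\item[(ii)] $I(c)=c$ for every constant $c$;
\item[(iii)] $f\ge g$ implies $I(f)\ge I(g)$, and $I(f+c)>I(f)$ for every constant $c>0$.
\end{enumerate}
We call $I$ an \emph{evaluation function} if $H=S$, and an \emph{extended evaluation function} if $H=S\times\Theta$. It is translation invariant if $I(f+c)=I(f)+c$, and positively homogeneous if $I(tf)=tI(f)$ for $t>0$. A \emph{model} is one of the following six classes of extended evaluation functions.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & no curvature condition & quasi-concave\\\hline
no invariance condition & unrestricted & uncertainty averse\\\hline
translation invariant & variational dual-self & variational\\\hline
also positively homogeneous & dual-self & max-min\\\hline
\end{tabular}
\end{center}
The names come from Gilboa and Schmeidler (1989), Maccheroni, Marinacci and Rustichini (2006), Cerreia-Vioglio et al.\ (2011b) and Chandrasekher et al.\ (2022). The set $\cU$ of admissible ex-post evaluation functions consists of \emph{all} evaluation functions, with one exception: in the model labeled ``uncertainty averse'' it consists of the quasi-concave ones.

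\subsection{Relevant Priors and Prices}
The \emph{unambiguous improvements} and the \emph{relevant priors} of $I$ are
\begin{align*}
N(I)&=\{d\in\R^H: I(f+td)\ge I(f)\text{ for all }f\text{ and all }t\ge0\},\\
\cP(I)&=\{p\in\Delta(H):p\cdot d\ge0\text{ for all }d\in N(I)\}.
\end{align*}
The set $N(I)$ is a closed convex cone that constrains only finitely many coordinates. It contains the nonnegative functions and excludes $-1$. By separation, $\cP(I)$ is the unique nonempty compact convex set of distributions on those coordinates such that $N(I)=\{d:p\cdot d\ge0\text{ for all }p\in\cP(I)\}$. Consequently, for all $f$ and $d$,
\begin{equation}\label{eq_bound}
I\Big(f+\min_{p\in\cP(I)}p\cdot d\Big)\le I(f+d)\le I\Big(f+\max_{p\in\cP(I)}p\cdot d\Big).
\end{equation}
In particular, $\cP(I)=\{p\}$ implies $I(f)=p\cdot f$. If $I$ is max-min, then $N(I)=\{d:I(d)\ge0\}$ and $\cP(I)$ is its usual set of priors.

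The \emph{price} of $d$ at $f$ is the number $\pi_I(f,d)$ that solves $I(f+d-\pi_I(f,d))=I(f)$. By \eqref{eq_bound} and (iii), it exists, is unique, and satisfies
\begin{equation}\label{eq_price}
\min_{p\in\cP(I)}p\cdot d\le\pi_I(f,d)\le\max_{p\in\cP(I)}p\cdot d .
\end{equation}

An extended evaluation function $V$ is \emph{simple} if all its relevant priors have the same marginal $\mu$ on $S$. Equivalently, $N(V)$ contains every $d$ that depends only on the state and has $\mu\cdot d\ge0$. An event $E$ is \emph{certain} for $V$ if $p(E)=1$ for all $p\in\cP(V)$. By \eqref{eq_bound}, $V$ then depends only on payoffs in $E$.

\section{Model}\label{sec_model}
\subsection{CML Updating}
Given an extended evaluation function $V$ and a signal $\theta$, put
\[
m(s)=\max_{p\in\cP(V)}p(s,\theta),\qquad M=\sum_{s\in S}m(s).
\]
Let $\Theta_V$ be the finite set of signals with $M>0$. A \emph{pair} $(V,\theta)$ consists of a member $V$ of the model and a signal $\theta\in\Theta_V$. The pair is simple if $V$ is. In that case $m\le\mu$, so $M\le1$. An \emph{updating rule} on a set of pairs assigns some $V_\theta\in\cU$ to each pair in the set.

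\begin{definition}
An updating rule is CML if $V_\theta(f)=m\cdot f/M$ for every pair in its domain and every act $f$.
\end{definition}

\subsection{Axiom ISU}
\begin{definition}
Let $\kappa>0$. A triple $(V,\theta,U)$ satisfies $\kappa$-ISU if, whenever $V(f^*)=U(f^*|\theta)$,
\[
|\pi_U(f^*|\theta,\,t\one_s)|\ge\kappa\,|\pi_V(f^*,\,t\one_{(s,\theta)})|\qquad\text{for all }s\in S\text{ and }t\in\R.
\]
We write ISU for $1$-ISU.
\end{definition}
Under translation invariance, $\pi_I(f,d)=I(f+d)-I(f)$. The case $\kappa=1$, $t>0$ is then Tang's axiom.

\begin{proposition}\label{prop_isu}
If $q\ge\kappa m$ for every $q\in\cP(U)$, then $(V,\theta,U)$ satisfies $\kappa$-ISU. In particular, CML satisfies ISU whenever $M\le1$.
\end{proposition}
\begin{proof}
By \eqref{eq_price}, the ex-post price is at least $\kappa|t|m(s)$ in absolute value, and the ex-ante price is at most $|t|m(s)$ in absolute value.
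\end{proof}

\section{Characterization}\label{sec_char}
\subsection{Axiomatic Foundation}
We say that $V$ and $W$ \emph{agree on} $E\subseteq S\times\Theta$, written $V\approx^EW$, if for every extended act $d$ that is constant off $E$,
\[
\text{(a) } V(d)=W(d),\qquad\text{and}\qquad\text{(b) } d\in N(V)\iff d\in N(W).
\]
By separation, (b) says that $\cP(V)$ and $\cP(W)$ have the same projection on the coordinates in $E$. An evaluation function is \emph{strictly increasing on} $S'\subseteq S$ if, whatever the payoffs off $S'$, its value increases strictly with a constant payoff on $S'$. The axioms below range over the pairs in the domain of the rule.

\medskip\noindent
\textbf{Independence of Irrelevant Signals (Axiom IIS).} If $V\approx^{S\times\theta}W$, then $V_\theta=W_\theta$.

\medskip\noindent
\textbf{Ratio Consistency (Axiom RC).} Let $s\ne s'$, let $V\approx^{\{s,s'\}\times\Theta}W$, and let $V_\theta$ and $W_\theta$ be strictly increasing on $\{s,s'\}$. If $d$ vanishes off $\{s,s'\}$, then $d\in N(V_\theta)\iff d\in N(W_\theta)$.

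\medskip\noindent
\textbf{Increased Sensitivity after Updating (Axiom ISU).} If $V$ is simple, then $(V,\theta,V_\theta)$ satisfies ISU.

\medskip\noindent
\textbf{Positive Sensitivity (Axiom PS).} If $V$ depends on the payoff at $(s,\theta)$, that is, if $m(s)>0$, then $V_\theta$ is strictly increasing on $\{s\}$.

\medskip
Call a pair \emph{extreme} if $M>1$ and, in addition, either $m(s)=1$ for some $s$ or some event $\{s,s'\}\times\theta$ is certain. All other pairs are \emph{regular}. Simple pairs are regular, and so is every pair at which no relevant prior gives $\theta$ probability one.

\begin{theorem}\label{thm_main}
Fix any of the six models.
\begin{enumerate}
\item An updating rule on the simple pairs is CML if and only if it satisfies axioms IIS, RC and ISU.
\item An updating rule on the regular pairs is CML if and only if it satisfies axioms IIS, RC, ISU and PS.
\end{enumerate}
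\end{theorem}

The domain in part 2 cannot be enlarged by a single pair.

\begin{proposition}\label{prop_extreme}
CML satisfies the four axioms on the set of all pairs. For each extreme pair, some rule on the set of all pairs satisfies them and differs from CML at that pair.
\end{proposition}

The proof of sufficiency has three parts. The first is Theorem \ref{thm_isu} below, which gives $q\ge m$ for every relevant posterior $q$ at a simple pair. The difficulty is that ISU applies only where ex-ante and ex-post values coincide, while a general $V$ may be most sensitive elsewhere. We therefore construct a function that agrees with $V$ on $S\times\theta$ and displays a chosen relevant prior at a chosen act and utility level.

The second part treats $M<1$. We link any two states, through IIS and RC, to a simple pair with $M=1-\varepsilon$, where $q\ge m$ determines the posterior up to $\varepsilon$. The leftover probability $\varepsilon$ carries a scaled copy of the original priors, so that none of them ceases to be relevant.

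The third part treats $M>1$. We compare each of two states with a third state that sends $\theta$ very rarely. Each comparison can be made at a pair with $M<1$, and together they fix the odds of the two states.

Part 2 also has a negative reading. A rule that equals CML at simple pairs, but leaves any ambiguity at some regular pair, must violate IIS, RC or PS. Appendix B shows that the four axioms are independent.

\subsection{The Exact Content of IIS and ISU}
Under IIS, one ex-post function has to serve every $W$ that agrees with $V$ on $S\times\theta$. The next theorem describes the functions that can do so, whether or not $V$ is simple.

\begin{theorem}\label{thm_isu}
Fix a model, a pair $(V,\theta)$ and $U\in\cU$. Let $\cW$ be the set of all $W$ in the model with $W\approx^{S\times\theta}V$.
\begin{enumerate}
\item Suppose that $S\times\theta$ is certain. Then $(W,\theta,U)$ satisfies ISU for all $W\in\cW$ if and only if $U(f)=V(f[\theta]0)$ for all $f$.
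\item Suppose that $S\times\theta$ is not certain. Let $\kappa>0$, and if $\kappa<1$, suppose that $p(S\times\theta)<1$ for all $p\in\cP(V)$. Then $(W,\theta,U)$ satisfies $\kappa$-ISU for all $W\in\cW$ if and only if $q\ge\kappa m$ for all $q\in\cP(U)$.
\end{enumerate}
If $V$ is simple, both statements remain true when $\cW$ is replaced by the set of its simple members.
\end{theorem}

Summing $q\ge\kappa m$ over states gives two consequences. First, some $U$ satisfies ISU throughout $\cW$ if and only if $M\le1$ or $S\times\theta$ is certain. This is why axiom ISU cannot be imposed at all regular pairs. Second, if no relevant prior gives $\theta$ probability one, the largest feasible $\kappa$ is $1/M$, and CML is the only update that attains it.

\section{Application}\label{sec_app}
Consider the signals of unknown accuracy in Tang (2020, Section 5.2). The prior $\mu$ has support $\{s_1,s_2\}$. Under $p^a$, state $s_i$ sends $\theta_i$ with probability $a$ and the other of the two signals otherwise. The accuracy $a$ lies in $[\bar a-\rho,\bar a+\rho]\subset(0,1)$, where $\bar a>1/2$ and $\rho>0$. Let the DM be $\alpha$-max-min:
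\[
V(f^*)=\alpha\min_ap^a\cdot f^*+(1-\alpha)\max_ap^a\cdot f^*.
\]
Put $k=|2\alpha-1|\rho$. Since $p^a$ is affine in $a$, $V(f^*)$ is the minimum (if $\alpha\ge1/2$) or the maximum (if $\alpha\le1/2$) of $p^a\cdot f^*$ over $|a-\bar a|\le k$. These $p^a$ are the relevant priors. After $\theta_1$, CML multiplies the prior odds of $s_1$ by
\[
\frac{\bar a+k}{1-\bar a+k},
\]
which decreases in $k$. So the axioms predict under-reaction, relative to accuracy $\bar a$, for every $\alpha\ne1/2$. An ambiguity seeking DM with parameter $\alpha$ under-reacts exactly as much as an averse DM with parameter $1-\alpha$.

\section{Discussion}\label{sec_disc}
\subsection{The Original Axioms}
We mark Tang's versions of the axioms by a circle. In IIS$^\circ$ and RC$^\circ$, agreement means condition (a) alone. The conclusion of RC$^\circ$ is that $V_\theta(f)=w\iff W_\theta(f)=w$ for every act $f$ that equals the constant $w$ off $\{s,s'\}$. Axiom ISU$^\circ$ says that, for simple $V$ and $t>0$,
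\[
V(f^*)=V_\theta(f^*|\theta)\quad\text{implies}\quad V(f^*+t\one_{(s,\theta)})\le V_\theta(f^*|\theta+t\one_s).
\]

\begin{theorem}\label{thm_original}
In the variational and max-min models, consider rules whose ex-post functions are translation invariant and quasi-concave. For such rules, Theorem \ref{thm_main} holds with IIS$^\circ$, RC$^\circ$ and ISU$^\circ$ in place of IIS, RC and ISU.
\end{theorem}

This contains Theorem 1 of Tang (2020).\footnote{Tang allows any nondegenerate payoff interval. Max-min functions extend uniquely to real payoffs, and his axioms are invariant under positive affine changes of payoffs, so the two settings are equivalent.} The next examples, all on simple pairs, show why we need condition (b), prices, the case $t<0$, and our conclusion of RC. We write $f=f^*|\theta$ throughout.

\medskip
\textbf{Example 1.} \emph{IIS$^\circ$ and ISU$^\circ$ are incompatible in the dual-self model.} For $i=1,2$, let
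\[
W^i(f^*)=\tfrac14f(s_1)+\tfrac14f(s_2)+\tfrac12\operatorname{median}\big\{f^*(s_i,\theta_1),\ f^*(s_i,\theta_2),\ \tfrac34f(s_i)+\tfrac14f^*(s_i,\theta_3)\big\}.
\]
Both functions are simple and dual-self, and they coincide on acts constant off $S\times\theta$. So IIS$^\circ$ gives them a common update $U$. For any $f$, take $f^*(s_i,\theta_1)$ very low, $f^*(s_i,\theta_2)$ very high, and $f^*(s_i,\theta_3)$ such that $W^i(f^*)=U(f)$. Then ISU$^\circ$ gives $U(f+\one_{s_i})\ge U(f)+5/8$. Hence $U(\one_{s_1}+\one_{s_2})\ge5/4$, contradicting monotonicity.

\medskip
\textbf{Example 2.} \emph{ISU$^\circ$ is unsatisfiable in the uncertainty averse model.} For $j=1,2$, let $p^j$ be uniform on $\{s_1,s_2\}\times\{\theta,\theta_j\}$. Let $V(f^*)=\min\{p^1\cdot f^*,\gamma(p^2\cdot f^*)\}$ with $\gamma(x)=\max\{x,3x\}$. This function is simple and quasi-concave. If $V_\theta(f)\ge0$, take the payoffs at $\theta_1$ very high and those at $\theta_2$ such that $3p^2\cdot f^*=V_\theta(f)$. Then ISU$^\circ$ gives $V_\theta(f+\one_{s_i})\ge V_\theta(f)+3/4$, so $V_\theta(\one_{s_1}+\one_{s_2})\ge3/2$, a contradiction.

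\medskip
\textbf{Example 3.} \emph{ISU for $t>0$ does not suffice in the dual-self model.} Let $V(f^*)=\frac12f(s_1)+\frac12f(s_2)$. Change CML only at $(V,\theta)$, to
\[
V_\theta(f)=\max_{a\in[1/3,2/3]}\big(af(s_1)+(1-a)f(s_2)\big).
\]
As $V_\theta(f)\ge V(f^*)$ always, ISU holds for $t>0$. No other function agrees with $V$ on $S\times\theta$ or on $\{s_1,s_2\}\times\Theta$. For the other two-state sets, the change affects neither the premise nor the conclusion of RC. So IIS and RC hold.

\medskip
\textbf{Example 4.} \emph{The conclusion of RC$^\circ$ does not suffice in the dual-self model.} Fix distinct states $s_1,s_2,s_3$. With $q=m/M$ and $\eta=(1-M)\min_{i\le3}q(s_i)$, let
\[
V_\theta(f)=q\cdot f+\eta\min_{i\le3}|f(s_i)-q\cdot f|.
\]
The linear pieces $q\pm\eta(\one_{s_i}-q)$ are distributions that dominate $m$. So $V_\theta$ is dual-self, and IIS and ISU hold. If $f$ equals $w$ off two states, then $|V_\theta(f)-q\cdot f|\le\eta|w-q\cdot f|$ with $\eta<1$. Hence $V_\theta(f)=w$ if and only if $q\cdot f=w$, exactly as under CML. Yet $V_\theta$ is not CML when $\eta>0$.

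\subsection{Two States and Extreme Pairs}\label{subsec_two}
With two states, RC is vacuous. A different invariance covers this case and the extreme pairs as well. Take $\lambda\in(0,1)$ and $\hat\theta\notin\Theta_V$. Let $V^{[\lambda]}(f^*)=V(g^*)$, where $g^*|\theta=\lambda f^*|\theta+(1-\lambda)f^*|\hat\theta$ and $g^*=f^*$ off $S\times\theta$. This describes the same DM when an independent coin replaces $\theta$ by $\hat\theta$ with probability $1-\lambda$. The following axiom adapts the one of the same name in Noor and Yang (2026).

\medskip\noindent
\textbf{Homogeneity.} $V^{[\lambda]}_\theta=V_\theta$ for all such $\lambda$ and $\hat\theta$.

\begin{theorem}\label{thm_two}
Let $|S|\ge2$ and fix any of the six models. An updating rule on the simple pairs, or on all pairs, is CML if and only if it satisfies axioms IIS, ISU and Homogeneity.
\end{theorem}

\section{Conclusion}\label{sec_con}
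The characterization of CML depends neither on the max-min form nor on a single prior over states. Once the axioms are stated through prices and unambiguous improvements, the DM's ex-ante preference affects his posterior only through the upper probabilities $m(s)$. Our proofs use a finite state space and, outside the positively homogeneous models, unbounded utility. We leave open whether these assumptions can be dropped.

\section{Appendix}
\subsection{Appendix A: Proofs of Propositions and Theorems}
We prove two lemmas, then Theorem \ref{thm_isu}, and then the results that rest on it.

\begin{lemma}\label{lm_qc}
Let $I$ be quasi-concave. Then $d\in N(I)$ if and only if, for all sufficiently large constants $w$, we have $I(w+td)\ge w$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, given $f$, take a large $w\ge I(f)$. The closed convex set $\{I\ge I(f)\}$ contains the ray from $w$ in direction $d$. A closed convex set that contains one ray contains the parallel ray from each of its points (Rockafellar, 1970, Theorem 8.3). Apply this to the point $f$.
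\end{proof}

\begin{lemma}\label{lm_level}
If $(V,\theta,U)$ satisfies ISU, then $V(f[\theta]\min f)\le U(f)\le V(f[\theta]\max f)$ for every act $f$.
\end{lemma}
\begin{proof}
Let $u=U(f)$. Define $a(g^*)$ and $b(g^*)$ by $V(g^*-a(g^*))=u=U(g^*|\theta-b(g^*))$. Both maps are monotone and translation invariant, hence continuous, and they coincide at constants. If $a(g^*)=b(g^*)=c$, then ISU applies at $g^*-c$. The two prices that it compares are $a(g^*+t\one_{(s,\theta)})-c$ and $b(g^*+t\one_{(s,\theta)})-c$. So at $g^*+t\one_{(s,\theta)}$ we have $a\le b$ if $t>0$, and $a\ge b$ if $t<0$.

By the intermediate value theorem, the inequality $a\le b$ is therefore preserved when one payoff in $S\times\theta$ is raised. Likewise, $a\ge b$ is preserved when one is lowered. Starting from the constant $\min f$ and raising payoffs one at a time, we get $a\le b=0$ at $f[\theta]\min f$. Thus $V(f[\theta]\min f)\le u$. Lowering payoffs from the constant $\max f$ gives the other inequality.
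\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_isu}]
Write $E=S\times\theta$. If $E$ is certain for $V$, it is certain for every $W\in\cW$, so $\cW=\{V\}$. Lemma \ref{lm_level} forces $U(f)=V(f[\theta]0)$, and this $U$ satisfies ISU with equality. This proves part 1.

In part 2, all members of $\cW$ have the same $m$, so the ``if'' direction is Proposition \ref{prop_isu}. For the converse, we must show that $\one_s-\kappa m(s)\in N(U)$ for each $s$. First note that for every act $f$ there are numbers $c^-$ and $c^+$ with
\begin{equation}\label{eq_match}
V(f[\theta]c^-)\le U(f)\le V(f[\theta]c^+).
\end{equation}
If $\kappa\ge1$, this is Lemma \ref{lm_level}. If $\max_{p\in\cP(V)}p(E)<1$, then \eqref{eq_bound} gives $V(f[\theta]c)\to\pm\infty$ as $c\to\pm\infty$, and both inequalities can be made strict.

Fix $s$ with $m(s)>0$, since the other states are covered by monotonicity. Fix $r\in(0,m(s))$, and put $D=\one_{(s,\theta)}-r$ and $d=\one_s-\kappa r$. Suppose that $(W,\theta,U)$ satisfies $\kappa$-ISU, $f^*|\theta=f$ and $W(f^*)=U(f)$. By the definition of prices, for $t>0$,
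\begin{align}
W(f^*+tD)\ge W(f^*)&\ \Longrightarrow\ U(f+td)\ge U(f),\label{eq_buy}\\
W(f^*-tD)\le W(f^*)&\ \Longrightarrow\ U(f-td)\le U(f).\label{eq_sell}
\end{align}
Fix distinct signals $\theta_1,\theta_2\notin\Theta_V$. In each case below we choose $p\in\cP(V)$ with
\begin{equation}\label{eq_p}
p(s,\theta)>r\quad\text{and}\quad p(E)<1.
\end{equation}
Let $\hat p$ be obtained from $p$ by moving, within each state, all mass off $E$ to the signal $\theta_1$. Then $\hat p$ and $p$ give the same expectation to extended acts that are constant off $E$, and to those that depend only on the state. Also, $\hat p\cdot f^*$ can be given any value by changing payoffs at $\theta_1$, which leaves $V(f^*)$ unchanged.

\medskip
\textbf{Case 1: the three quasi-concave models.} Suppose that $e\notin N(V)$, so $V(h+te)<V(h)$ for some $h$ and $t>0$. In $\R^{S\times\Theta_V}$, strictly separate $h+te$ from the closed convex set $\{V\ge V(h)\}$. This gives a linear functional that is negative at $e$ and bounded below on the set. The set is closed under adding elements of $N(V)$, so the functional is a positive multiple of a relevant prior. Apply this to $e=-D$ and to $e=\one_E-1$, and mix the two priors with a small weight on the second. We obtain $p\in\cP(V)$ satisfying \eqref{eq_p}, and numbers $u_0$ and $\beta$ such that
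\[
V(g^*)\ge u_0\ \Longrightarrow\ p\cdot g^*\ge\beta.
\]
It follows that $V(g^*)\le\gamma(p\cdot g^*)$ for all $g^*$, where $\gamma$ depends on the model.
\begin{itemize}
\item Variational: $\gamma(x)=x+u_0-\beta$. To see this, apply the implication to $g^*-V(g^*)+u_0$.
\item Max-min: $\gamma(x)=x$. Apply the previous bound to $tg^*$, divide by $t$, and let $t\to\infty$.
\item Uncertainty averse: $\gamma(x)=u_0+1/(\beta-x)$ for $x<\beta$, and $\gamma(x)=+\infty$ otherwise.
\end{itemize}
Define
\begin{equation}\label{eq_W}
W(g^*)=\min\{V(g^*),\ \gamma(\hat p\cdot g^*)\}.
\end{equation}
Then $W=V$ on extended acts constant off $E$, and $W$ belongs to the model. To check (b), let $e$ be constant off $E$. If $e\in N(V)$, adding $te$ weakly raises both terms in \eqref{eq_W}, so $e\in N(W)$. Conversely, given $g^*$ and $t$, high enough payoffs at $\theta_1$ make $W=V$ at both $g^*$ and $g^*+te$. So $e\in N(W)$ implies $e\in N(V)$. Thus $W\in\cW$. If $V$ is simple with marginal $\mu$, both terms weakly rise along every $e$ that depends only on the state and has $\mu\cdot e\ge0$. So $W$ is then simple.

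Let $f$ be an act such that $U(f)$ lies in the range of $\gamma$. Modify $f[\theta]c^+$ at $\theta_1$ to get $f^*$ with $\gamma(\hat p\cdot f^*)=U(f)$. Then $W(f^*)=U(f)$ by \eqref{eq_match}. As $\hat p\cdot D>0$, we have $W(f^*-tD)\le W(f^*)$. By \eqref{eq_sell},
\begin{equation}\label{eq_down}
U(f-td)\le U(f)\quad\text{for all }t>0.
\end{equation}
In the variational and max-min models this holds for every $f$, so $d\in N(U)$. In the uncertainty averse model it holds whenever $U(f)>u_0$. Let $w>u_0$. If $U(w+td)<w$ for some $t>0$, continuity lets us choose $t$ with $u_0<U(w+td)<w$. This contradicts \eqref{eq_down} at $f=w+td$. So Lemma \ref{lm_qc} gives $d\in N(U)$ here too. Letting $r\uparrow m(s)$ completes Case 1.

\medskip
\textbf{Case 2: the other three models.} Obtain $p$ satisfying \eqref{eq_p} by mixing two relevant priors. For an extended act $g^*$, let $\tilde g^*$ equal $g^*$ on $E$, and let $\tilde g^*(s',\theta')=g^*(s',\theta_2)$ for all $s'$ and all $\theta'\ne\theta$. Define
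\[
W(g^*)=\max\big\{V(\tilde g^*),\ \min\{V(g^*),\ \hat p\cdot g^*\}\big\}.
\]
Again $W=V$ on extended acts constant off $E$, and $W$ belongs to the model. If $e\in N(V)$ is constant off $E$ or depends only on the state, then $\tilde e=e$, and adding $te$ weakly raises all three terms. Also, high payoffs at $\theta_1$ and low payoffs at $\theta_2$ make $W=V$ at both $g^*$ and $g^*+te$, for any given $e$ and $t$. As in Case 1, $W\in\cW$, and $W$ is simple if $V$ is.

Let $O^+$ be the set of acts $f$ with $V(f[\theta]c)>U(f)$ for some $c$. Define $O^-$ by the reverse strict inequality, and let $O=O^+\cup O^-$. These sets are open. Given $f$, let $f^*$ equal $f$ at $\theta$, $c^-$ at $\theta_2$, and $c^+$ at all other signals except $\theta_1$. Choose its payoffs at $\theta_1$ so that $\hat p\cdot f^*=U(f)$. Then $W(f^*)=U(f)$ by \eqref{eq_match}.

If $f\in O^+$, we can choose $c^+$ with $V(f^*)>U(f)$. For small $t>0$, both $V(f^*+tD)$ and $\hat p\cdot(f^*+tD)$ then exceed $U(f)$, so \eqref{eq_buy} gives $U(f+td)\ge U(f)$. If $f\in O^-$, we can choose $c^-$ with $V(\tilde f^*)<U(f)$. For small $t>0$, both $V(\tilde f^*-tD)$ and $\hat p\cdot(f^*-tD)$ are then below $U(f)$, so \eqref{eq_sell} gives $U(f-td)\le U(f)$.

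A continuous function on an open interval is nondecreasing if it has the first of these one-sided properties at every point, or the second at every point. So $U$ is locally nondecreasing, and hence nondecreasing, along any segment in direction $d$ that lies in $O$. Since $O$ is open, we may let $r\uparrow m(s)$. Writing $d_s=\one_s-\kappa m(s)$, we conclude for every $s$ and $t>0$ that
\begin{equation}\label{eq_local}
U(f+td_s)\ge U(f)\quad\text{whenever the segment from $f$ to $f+td_s$ lies in }O.
\end{equation}
If $\max_{p\in\cP(V)}p(E)<1$, then $O=\R^S$ and we are done.

Otherwise $M\ge1$, and $\kappa\ge1$ by hypothesis. The set $O$ is nonempty. Indeed, if it were empty, monotonicity would give $V(g^*)=U(g^*|\theta)$ for all $g^*$, and $E$ would be certain. Start at some $f\in O$ and take a small step $td_s$ for each $s$ in turn. By \eqref{eq_local}, $U(f+t(1-\kappa M))\ge U(f)$. So $\kappa M\le1$ by (iii), and therefore $\kappa=M=1$. For every $p'\in\cP(V)$ we now have
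\[
p'\cdot(f[\theta]c)-m\cdot f=\sum_{s'}\big(m(s')-p'(s',\theta)\big)\big(c-f(s')\big).
\]
By \eqref{eq_bound}, $V(f[\theta]\min f)\le m\cdot f\le V(f[\theta]\max f)$. Hence $U(f)=m\cdot f$ for $f\notin O$.

Finally, take a segment in direction $d_s$ that is not contained in $O$. Since $m\cdot d_s=0$, $U$ has the same value at the first and the last of its points outside $O$. Before the first and after the last, $U$ is nondecreasing by \eqref{eq_local} and continuity. So $U$ is at least as large at the end of the segment as at its start. Thus $d_s\in N(U)$.
\end{proof}

The next lemma rearranges probability without leaving the model. A \emph{rearrangement} for $V$ is an injective linear map $L$ from $\R^{S\times\Theta_V}$ to the finitely supported functions on $S\times\Theta$ that preserves total mass and satisfies $Lp\ge0$ for all $p\in\cP(V)$. Let $V^L(f^*)=V(L^\top f^*)$. For the inclusion map, $V^L=V$.

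\begin{lemma}\label{lm_move}
The function $V^L$ belongs to every model that contains $V$, and $\cP(V^L)=L\cP(V)$. If two rearrangements $L$ and $L'$ have the same coordinate functions on $E$, then $V^L\approx^EV^{L'}$.
\end{lemma}
\begin{proof}
The map $L^\top$ is linear, is surjective, and fixes constants. By surjectivity, $d\in N(V^L)$ if and only if $L^\top d\in N(V)$, that is, $(Lp)\cdot d\ge0$ for all $p\in\cP(V)$. So $V^L$ is monotone and has the stated relevant priors. The other defining properties of the models pass directly from $V$ to $V^L$. If $d$ equals $c$ off $E$, then $L^\top d=c+L^\top(d-c)=(L')^\top d$. This gives both (a) and (b).
\end{proof}

In the formulas below, unlisted coordinates are zero, and a constant term $k$ stands for the linear function $k\sum_\omega p(\omega)$. Given a pair $(V,\theta)$, we fix a signal $\theta_1\ne\theta$ and an injection $\tau:S\times\Theta_V\to\Theta\setminus\{\theta,\theta_1\}$.

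\begin{proof}[Proof of Theorem \ref{thm_main}]
\textbf{(Necessity.)} This argument applies on the set of all pairs. Agreement on a set that contains $(s,\theta)$ implies equal values of $m(s)$. This gives IIS. It also gives RC, since $N(V_\theta)=\{d:m\cdot d\ge0\}$ under CML. PS is immediate, and ISU follows from Proposition \ref{prop_isu}.

\medskip
\textbf{(Sufficiency.)} Fix a pair $(V,\theta)$ in the domain. By \eqref{eq_bound}, it suffices to prove $\cP(V_\theta)=\{m/M\}$. This follows if, for some $s_1$ with $m(s_1)>0$ and every $s_2\ne s_1$,
\begin{equation}\label{eq_ratio}
m_2\,q(s_1)=m_1\,q(s_2)\quad\text{for all }q\in\cP(V_\theta),
\end{equation}
where $m_i=m(s_i)$. Given $s_1$ and $s_2$, let $s_3$ be a third state.

\medskip
\emph{Step 1: simple pairs.} By IIS and axiom ISU, $(W,\theta,V_\theta)$ satisfies ISU for every simple $W\approx^{S\times\theta}V$. Theorem \ref{thm_isu} gives
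\begin{equation}\label{eq_dom}
q\ge m\quad\text{for all }q\in\cP(V_\theta).
\end{equation}
This includes the case where $S\times\theta$ is certain, since a simple $V$ then has only one relevant prior. If $M=1$, \eqref{eq_dom} shows that $V_\theta$ is CML.

\medskip
\emph{Step 2: pairs with $M<1$, simple or not.} Let $0<\varepsilon<1-M$. Define rearrangements $L'$ and $L''$ as follows, for $s\in S$, $\omega\in S\times\Theta_V$ and $i=1,2$:
\begin{gather*}
L'p(s,\theta)=p(s,\theta),\quad L'p(s,\theta_1)=m(s)-p(s,\theta),\quad L'p(s_3,\tau(\omega))=(1-M)p(\omega);\\
L''p(s_i,\cdot)=L'p(s_i,\cdot),\quad L''p(s_3,\theta)=1-m_1-m_2-\varepsilon,\quad L''p(s_3,\tau(\omega))=\varepsilon p(\omega).
\end{gather*}
The coordinates $(s_3,\tau(\omega))$ make both maps injective. By Lemma \ref{lm_move}, $V'=V^{L'}$ and $V''=V^{L''}$ are simple, $V\approx^{S\times\theta}V'$, and $V'\approx^{\{s_1,s_2\}\times\Theta}V''$. By IIS, $V_\theta=V'_\theta$.

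By Step 1, all relevant priors of $V'_\theta$ and $V''_\theta$ give $s_1$ probability at least $m_1>0$. By \eqref{eq_bound} and (iii), both functions are strictly increasing on $\{s_1,s_2\}$. The lower bounds \eqref{eq_dom} for $V''$ sum to $1-\varepsilon$, so $m_i\le q(s_i)\le m_i+\varepsilon$ for $q\in\cP(V''_\theta)$ and $i=1,2$. Hence
\[
(m_2+\varepsilon)\one_{s_1}-m_1\one_{s_2}\qquad\text{and}\qquad(m_1+\varepsilon)\one_{s_2}-m_2\one_{s_1}
\]
belong to $N(V''_\theta)$. By RC they belong to $N(V_\theta)$. Letting $\varepsilon\downarrow0$ gives \eqref{eq_ratio}. Steps 1 and 2 prove part 1.

\medskip
\emph{Step 3: pairs with $\max_sm(s)<1$ at which no event $\{s,s'\}\times\theta$ is certain.} Let $F=\{s_1,s_2\}\times\theta$ and $0<\varepsilon<1-\max\{m_1,m_2\}$. We use two rearrangements.
\begin{itemize}
\item $L^1$ leaves the mass in $S\times\theta$ in place and moves the mass at each other $\omega$ to $(s_3,\tau(\omega))$.
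\item $L^2$ leaves the mass in $F$ in place. Of the mass at each other $\omega$, it moves the fraction $\varepsilon$ to $(s_3,\theta)$ and the rest to $(s_3,\tau(\omega))$.
\end{itemize}
Write $V^j=V^{L^j}$. Then $V\approx^{S\times\theta}V^1$ and $V^1\approx^{\{s_1,s_2\}\times\Theta}V^2$. The pair $(V^1,\theta)$ is regular because $(V,\theta)$ is. For $(V^2,\theta)$, the upper probabilities at $s_1,s_2,s_3$ are $m_1$, $m_2$ and
\[
\eta=\varepsilon\max_{p\in\cP(V)}(1-p(F))\in(0,\varepsilon],
\]
and the others are zero. All are below one, and $S\times\theta$ is not certain for $V^2$. So $(V^2,\theta)$ is regular.

Let $\{i,j\}=\{1,2\}$. Modify $L^2$ by sending the mass at $(s_j,\theta)$ to $(s_j,\theta_1)$, and call the resulting function $W^i$. Then $W^i\approx^{\{s_i,s_3\}\times\Theta}V^2$, and the upper probabilities of $(W^i,\theta)$ sum to $m_i+\eta<1$. By Step 2, $W^i_\theta$ is CML, so $\pm(\eta\one_{s_i}-m_i\one_{s_3})\in N(W^i_\theta)$. By PS, $W^i_\theta$ and $V^2_\theta$ are strictly increasing on $\{s_i,s_3\}$. So RC gives
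\[
\eta\,q(s_i)=m_i\,q(s_3)\quad\text{for all }q\in\cP(V^2_\theta),\quad i=1,2.
\]
As $\eta>0$, it follows that $\pm(m_2\one_{s_1}-m_1\one_{s_2})\in N(V^2_\theta)$. By PS and RC, these two vectors belong to $N(V^1_\theta)$. By IIS, $V^1_\theta=V_\theta$, and \eqref{eq_ratio} follows.

\medskip
\emph{Step 4: the remaining regular pairs.} Here $M=1$, and either $S\times\theta$ is certain or $m(s)=1$ for some $s$. In the first case, $p(\cdot,\theta)=m$ for all $p\in\cP(V)$, so $V$ is simple and Step 1 applies. In the second case, apply $L^1$ with $s$ in the role of $s_3$. The resulting function agrees with $V$ on $S\times\theta$. It is simple, because its relevant priors are concentrated on $s\times\Theta$. IIS and Step 1 complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_extreme}]
The first claim is the necessity argument above. Let $(V,\theta)$ be extreme. As $M>1$, at least two states have $m(s)>0$.

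Suppose that $m(s^*)=1$. At every pair, take the posterior proportional to $m$, except that the weight of $s^*$ is doubled when it equals one. Each weight depends only on the corresponding $m(s)$, so IIS, RC and PS hold. The rule equals CML when $M\le1$, so axiom ISU holds. It differs from CML at $(V,\theta)$.

Suppose instead that $F=\{s,s'\}\times\theta$ is certain. Change CML only at $(V,\theta)$, to another posterior with support $\{s,s'\}$. PS still holds, and so does axiom ISU, since $V$ is not simple. If $W$ agrees with $V$ on a set containing $F$, then $F$ is certain for $W$, and $W=V$ by (a). This gives IIS, and RC for $\{s,s'\}$. For any other two-state set, the change affects neither the premise nor the conclusion of RC.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_original}]
By Lemma \ref{lm_qc}, (a) implies (b) for quasi-concave functions. So the two notions of agreement coincide, and IIS$^\circ$ is IIS. CML satisfies RC$^\circ$, because for $f$ equal to $w$ off $\{s,s'\}$ the equation $V_\theta(f)=w$ reads $m(s)(f(s)-w)+m(s')(f(s')-w)=0$. It satisfies ISU$^\circ$ by Proposition \ref{prop_isu}. It remains to derive RC and ISU from the original axioms.

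Assume the premise of RC. Let $f$ equal $w$ off $\{s,s'\}$, with $V_\theta(f)\ge w$. Lower $f(s)$ and $f(s')$ together until $V_\theta$ equals $w$. By RC$^\circ$, $W_\theta$ equals $w$ at that act, so $W_\theta(f)\ge w$. By symmetry, $V_\theta(f)\ge w$ if and only if $W_\theta(f)\ge w$. Lemma \ref{lm_qc} now gives RC.

Let $V$ be simple with marginal $\mu$. Fix $s$, $r\in(0,m(s))$, a constant $w$ and $t>0$. We claim that $V_\theta(w+t\one_s)\ge w+tr$. If $S\times\theta$ is certain, this follows from ISU$^\circ$ at the constant $w$. Otherwise take the simple function $W$ in \eqref{eq_W}, for which $W_\theta=V_\theta$. Modify $w[\theta](w+t)$ at $\theta_1$ to get $f^*$ with $\gamma(\hat p\cdot f^*)=w$. Then $W(f^*)=w$. The extended act $g^*=f^*+t\one_{(s,\theta)}$ dominates $w+t\one_{s\times\Theta}$ on $S\times\Theta_V$, so $V(g^*)\ge w+t\mu(s)\ge w+tr$. Also $\gamma(\hat p\cdot g^*)\ge w+tr$. Thus $W(g^*)\ge w+tr$, and ISU$^\circ$ proves the claim.

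By translation invariance and Lemma \ref{lm_qc}, $\one_s-r\in N(V_\theta)$. Letting $r\uparrow m(s)$ gives \eqref{eq_dom}, and Proposition \ref{prop_isu} gives ISU.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_two}]
By Lemma \ref{lm_move}, passing from $V$ to $V^{[\lambda]}$ preserves the model and simplicity, and multiplies $m$ by $\lambda$. So CML satisfies Homogeneity, and in proving sufficiency we may assume $M<1$. Neither Theorem \ref{thm_isu} nor Step 1 above uses a third state, so \eqref{eq_dom} holds at simple pairs.

Fix a state $s_0$ and $\lambda\in(M,1)$. Define
\[
Lp(s,\theta)=\frac{p(s,\theta)}{\lambda},\quad Lp(s,\theta_1)=\frac{m(s)-p(s,\theta)}{\lambda},\quad Lp(s_0,\tau(\omega))=\Big(1-\frac M\lambda\Big)p(\omega).
\]
Then $W=V^L$ is simple, with upper probabilities $m/\lambda$. Form $W^{[\lambda]}$ with a signal $\hat\theta$ that $L$ does not use. This function arises from $V$ by a rearrangement that leaves the coordinates in $S\times\theta$ unchanged. By Lemma \ref{lm_move}, IIS and Homogeneity, $V_\theta=W^{[\lambda]}_\theta=W_\theta$. So $q\ge m/\lambda$ for all $q\in\cP(V_\theta)$. Letting $\lambda\downarrow M$ gives $q=m/M$.
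\end{proof}

\subsection{Appendix B: Independence of the Axioms}
Each rule below is defined on the regular pairs, differs from CML, and satisfies all axioms but the one named. ISU is checked by Proposition \ref{prop_isu}. The first three rules also differ from CML on the simple pairs.

\textbf{Without ISU.} Take the posterior proportional to $m(s)^2$.

\textbf{Without IIS.} Take the posterior proportional to $\max_{p\in\cP(V)}p(s\times\Theta)$. At a simple pair this is $\mu$, which dominates $m$.

\textbf{Without RC.} Take the posterior $m(s)+(1-M)/|S|$ if $M\le1$, and CML otherwise.

\textbf{Without PS.} Use CML if $M\le1$, and $V_\theta(f)=\min_sf(s)$ otherwise. The minimum is not strictly increasing on any two-state set, so RC holds.

\end{document}
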